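# The algebraic factorisation of the triple product $p$-adic $L$-function as a $2\times2$ determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Büyükboduk and Sakamoto [BS] factor the $\mathbf g$-dominant algebraic $p$-adic $L$-function of $\mathbf f\otimes\mathbf g\otimes\mathbf g^c$ into a degree-six term and the logarithm of a Beilinson–Kato class. We give a short proof. The Selmer complex is represented by a block diagonal matrix with two extra rows, and the factorisation is the expansion of its determinant along those rows. No result of [BS] is used.

## 1. Setting

### Representations

Let $p$ be odd. Let $\mathbf f,\mathbf g$ be primitive cuspidal Hida families, residually absolutely irreducible and $p$-distinguished, with $\mathbf f$ of trivial tame character. Let $R_{\mathbf f},R_{\mathbf g}$ be their coefficient rings. The ring $R=R_{\mathbf f}\widehat\otimes_{\mathbb Z_p}R_{\mathbf g}$ is flat over $R_{\mathbf f}$. As in [BS] we treat it as local; otherwise work with each local factor.

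Let $V=T_{\mathbf f}^\dagger$ be the self-dual twist of the representation of $\mathbf f$, so that $\det V=\chi_{\rm cyc}$, and let $W=T_{\mathbf g}$. Both are free of rank two, with $G_p$-stable rank-one direct summands $V^+$ and $W^+$. On $V^-=V/V^+$, the group $G_p$ acts by the unramified character $\mathrm{Fr}_p\mapsto a_p(\mathbf f)$ times a character of $\mathrm{Gal}(\mathbb Q_p(\mu_{p^\infty})/\mathbb Q_p)$. Put
$$A=V\otimes_{R_{\mathbf f}}R,\qquad A^\pm=V^\pm\otimes_{R_{\mathbf f}}R,\qquad T=A\otimes_{R_{\mathbf g}}\mathrm{End}(W),\qquad M=A\otimes_{R_{\mathbf g}}\mathrm{End}^0(W).$$
In [BS], $T$ and $M$ are called $T_2^\dagger$ and $M_2^\dagger$.

Choose a basis of $W$ whose first vector spans $W^+$, and write elements of $T$ as $2\times2$ matrices with entries in $A$. Identify $A$ with the scalar matrices. Since $p$ is odd, $T=M\oplus A$. Consider the $G_p$-submodules
$$T^+=\left\{\begin{pmatrix}a&b\\0&0\end{pmatrix}\right\},\qquad M^+=\left\{\begin{pmatrix}a&b\\0&-a\end{pmatrix}\right\},\qquad B=\left\{\begin{pmatrix}*&*\\0&*\end{pmatrix}\right\}.$$
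The lower right entry $d:B\to A$ is $G_p$-equivariant, because it records the induced endomorphism of the line $W/W^+$. We have
$$B=M^+\oplus A,\qquad \ker d=T^+,\qquad d|_A=\mathrm{id}.\tag{1}$$

### Selmer complexes

Let $\Sigma$ consist of $p$ and the primes dividing the levels. Let $G_\Sigma$ be the Galois group of the maximal extension of $\mathbb Q$ unramified outside $\Sigma\cup\{\infty\}$. For a representation $X$ and $v\ne p$, put
$$K_v(X)=\mathrm{Cone}\big(R\Gamma(G_v/I_v,X^{I_v})\to R\Gamma(G_v,X)\big).$$
By Hochschild–Serre,
$$K_v(X)\simeq\big[H^1(I_v,X)\xrightarrow{\mathrm{Fr}_v-1}H^1(I_v,X)\big]\quad\text{in degrees }1,2,\tag{2}$$
and $H^1(I_v,X)\cong X_{I_v}(-1)$. For a $G_p$-stable direct summand $X^+$, the Selmer complex [N] is
$$C(X,X^+)=\mathrm{Cone}\Big(R\Gamma(G_\Sigma,X)\to R\Gamma(G_p,X/X^+)\oplus\bigoplus_{v\in\Sigma\setminus\{p\}}K_v(X)\Big)[-1].$$
It has a natural map $\mathrm{res}_p$ to $R\Gamma(G_p,X^+)$. For $X^+\subset X'$, the definition gives an exact triangle
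$$C(X,X^+)\to C(X,X')\to R\Gamma(G_p,X'/X^+)\xrightarrow{+1}.\tag{3}$$

Let $S$ be the localisation of $R$ at a prime. The case of [BS] is $S=R$, but allowing other primes costs nothing. Put
$$C_T=C(T,T^+)\otimes S,\qquad C_M=C(M,M^+)\otimes S,\qquad C_A=C(A,A)\otimes S.$$
These local conditions are $\Delta_{\mathbf g}$, $\mathrm{tr}^*\Delta_{\mathbf g}$ and $\Delta_\emptyset$ in [BS].

### Leading terms

A *presentation of index $r$* of a complex $C$ over a local ring $S$ is an isomorphism in the derived category
$$C\simeq[S^{n+r}\xrightarrow{P}S^n]\quad\text{in degrees }1,2.$$
By taking a minimal free model, we obtain the following criterion, where $\kappa$ is the residue field.

> **Fibre criterion.** A perfect complex $C$ has a presentation if and only if $C\otimes^{\mathbb L}\kappa$ has cohomology only in degrees $1,2$.

The *module of leading terms* $\delta(C)$ is defined from a presentation.

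* If $r=0$, then $\delta(C)=(\det P)\subset S$.
* If $r=1$, let $z_P$ be the vector of signed maximal minors of $P$, so that
$$\ell(z_P)=\det\begin{pmatrix}P\\ \ell\end{pmatrix}\quad\text{for every row vector }\ell.\tag{4}$$
Taking $\ell$ to be a row of $P$ shows that $Pz_P=0$. Put $\delta(C)=Sz_P\subset H^1(C)$.

This is the definition of [BS, §5.2] in coordinates. It is independent of the presentation. Indeed, every presentation is the sum of a minimal one and an identity block, and a quasi-isomorphism of minimal complexes is an isomorphism. Identity blocks and changes of basis alter $\det P$ and $z_P$ only by units.

By Tate's Euler characteristic formulas, a presentation of $C(X,X^+)$ has index $\operatorname{rk}X^{c=-1}-\operatorname{rk}(X/X^+)$, where $c$ is complex conjugation. The indices for $C_T,C_M,C_A$ are therefore $4-4=0$, $3-2=1$ and $1-0=1$.

## 2. The known theorem and what is new

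We name four of the hypotheses of [BS, §6.1.1].

* **(NA)** $a_p(\mathbf f)-1$ is a unit.
* **(Sign)** The root number of $\mathbf f$ is $-1$.
* **(Irr+)** $\bar\rho_{\mathbf g}$ is absolutely irreducible on $G_{\mathbb Q(\mu_p)}$.
* **(Iw)** $R_{\mathbf f}$ is regular, $\rho_{\mathbf f}(G_{\mathbb Q(\mu_{p^\infty})})$ contains a conjugate of $\mathrm{SL}_2(\mathbb Z_p)$, and $\mathbf f$ has a crystalline specialisation of weight $\equiv2\pmod{p-1}$. Moreover, either $\bar\rho_{\mathbf f}$ is ramified at a prime exactly dividing the level, or there is a real quadratic field as in [W, Theorem 4].

The remaining hypotheses there are regularity of $R_{\mathbf g}$, a sign condition on $\mathbf f\otimes\mathrm{ad}^0\mathbf g$, and Tamagawa conditions. The last are imposed to secure the standing assumption under which [BS, §5.1] define $\delta$:

* **(Tam)** $H^1(I_v,T)$ is free for each $v\in\Sigma\setminus\{p\}$.

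Let $\mathrm{BK}\in H^1(G_\Sigma,V)$ be Ochiai's Beilinson–Kato class. Under (NA) there are isomorphisms
$$\mathrm{Log}:H^1(G_p,V^+)\xrightarrow{\sim}R_{\mathbf f},\qquad \mathrm{Exp}^*:H^1(G_p,V^-)\xrightarrow{\sim}R_{\mathbf f}.$$
In [BS], the first is $\mathrm{Log}_{\omega_{\mathbf f}}$, from [KLZ, §8.2 and Proposition 10.1.1], and the second is arbitrary. The choices do not affect the ideals below. We extend scalars to $S$ and apply $\mathrm{Exp}^*$ to $H^1(C_M)$ through $\mathrm{res}_p$ and $M^+\xrightarrow{d}A\to A^-$. This is the map of [BS] up to a unit.

**Theorem** ([BS, Theorem 2.2 = Corollary 6.8]). *Under all these hypotheses, with $S=R$,*
$$\delta(C_T)=\mathrm{Exp}^*\big(\delta(C_M)\big)\cdot\mathrm{Log}(\mathrm{res}_p\mathrm{BK}).\tag{$\star$}$$

Earlier factorisations, for Rankin–Selberg products, are due to Dasgupta [D] and, on the algebraic side, Palvannan [P]. The only proof of $(\star)$ known to me is that of [BS]; I could not search the later literature. That proof develops $\delta$ through exterior biduals and Artinian Gorenstein quotients. It then proves rank and non-vanishing statements, analyses a connecting homomorphism, and compares characteristic ideals, treating $R$ as regular. The case $\delta(C_T)=0$ needs a separate argument.

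We replace these steps by one formula.

**Theorem A.** *Assume (NA), and that $\delta(C_T)$ is defined, meaning that $C_T$ has a presentation. Then $\delta(C_M)$ and $\delta(C_A)$ are defined; let $z_M,z_A$ be generators. The module $H=H^1(G_p,A)\otimes S$ is free of rank two, and in any basis of $H$,*
$$\delta(C_T)=S\cdot\det\big(d(\mathrm{res}_pz_M),\ \mathrm{res}_pz_A\big).$$

**Theorem B.** *Assume in addition (Iw) and (Sign). Then $\delta(C_A)=S\cdot\mathrm{BK}$, the class $\mathrm{res}_p\mathrm{BK}$ lies in $H^1(G_p,V^+)$, and $(\star)$ holds.*

Thus $(\star)$ holds as soon as its left side is defined, and Theorem B with $S=R$ contains the theorem of [BS]. Theorem A needs no sign, regularity or non-vanishing assumption. In §6 we construct presentations directly and show that, for regular $R$, the Tamagawa conditions can be dropped altogether.

Attaching canonical elements to two-term complexes is an idea of Burns–Sano [BuS], also used by Kataoka [Kt] and in [BS]. Triangle (5) below is a Mayer–Vietoris form of a diagram in [BS, §6.2]. Section 5 is a matrix version of Kato's comparison of the two forms of the main conjecture [Ka, §17.13].

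## 3. Quoted results

We use Tate's local duality and Euler characteristic formulas, and Poitou–Tate duality [NSW]. We also use the following fact [FK, Proposition 1.6.5]. For a finite free representation $X$ over a complete local Noetherian ring with finite residue field of characteristic $p$, the complexes $R\Gamma(G_\Sigma,X)$ and $R\Gamma(G_v,X)$ are perfect, in degrees $[0,2]$, and commute with derived change of such rings.

Theorem B needs two further results. They concern $\mathbf f$ alone, and [BS] quote them under the same hypotheses, (Iw) and (NA).

Let $\Gamma$ be the Galois group of the cyclotomic $\mathbb Z_p$-extension, with topological generator $\gamma$. Put $\Lambda=R_{\mathbf f}[[\Gamma]]$, and let $\mathbb V,\mathbb V^\pm$ be the cyclotomic deformations of $V,V^\pm$. Let $\mathcal L\in\Lambda$ be the Mazur–Kitagawa $p$-adic $L$-function, twisted so that $\gamma=1$ is the central critical line. At infinitely many arithmetic points, $\mathcal L\bmod(\gamma-1)$ specialises to a multiple of the central $L$-value of the corresponding member of $\mathbf f$.

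**Reciprocity law** (Kato, Ochiai: [Ka], [O1], [O3, §6]). *There are a class $\mathbf z\in H^1(G_\Sigma,\mathbb V)$, unramified outside $p$, and an injective $\Lambda$-linear map $\mathrm{Col}:H^1(G_p,\mathbb V^-)\to\Lambda$ with pseudo-null cokernel, which sends the image of $\mathbf z$ to $\mathcal L$.* By definition, $\mathrm{BK}$ is the image of $\mathbf z$ under $\gamma\mapsto1$.

**Main conjecture for $\mathbf f$** (Kato, Ochiai, Skinner–Urban, Wan: [Ka], [O2], [O3], [SU], [W]). *The Pontryagin dual $\mathcal X$ of Greenberg's Selmer group of $\mathbb V^\vee(1)$ is $\Lambda$-torsion, with characteristic ideal $(\mathcal L)$.*

This Selmer group consists of the classes that are unramified outside $p$ and have unramified image in $H^1(G_p,(\mathbb V^+)^\vee(1))$. By (NA), the only unramified class in the last group is zero.

## 4. Proof of Theorem A

**Lemma 1.** *Under (NA), for $X=A^\pm$ or $\mathbb V^\pm$, the complex $R\Gamma(G_p,X)$ is a free module of rank one placed in degree $1$.*

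*Proof.* Since $\mathbb Q_p(\mu_{p^\infty})/\mathbb Q_p$ is totally ramified, some Frobenius lift fixes $\mu_{p^\infty}$. It acts on the residual lines $\bar X$ and $\bar X^*(1)$ by $\bar a_p(\mathbf f)^{\pm1}\neq1$. So $H^0(G_p,\bar X)=0$, and $H^2(G_p,\bar X)=0$ by duality. The Euler characteristic formula gives $\dim H^1(G_p,\bar X)=1$. Now take a minimal free model. ∎

Hence $R\Gamma(G_p,A)\otimes S\simeq H[-1]$, and $H$ is an extension of $H^1(G_p,A^-)\otimes S$ by $H^1(G_p,A^+)\otimes S$. In particular, $H$ is free of rank two.

**Lemma 2 (adding rows).** *Let $C'\to C\xrightarrow{\lambda}S^k[-1]\xrightarrow{+1}$ be an exact triangle over a local ring $S$, and let $P$ present $C$. Then $C'$ is presented by $\binom PL$, where $L$ has $k$ rows and induces $H^1(\lambda)$ on $\ker P$. If $k=1$ and $P$ has index $1$, then $\delta(C')=\lambda(\delta(C))$.*

*Proof.* A morphism out of a bounded complex of free modules is represented by a chain map. Here that is a single matrix $L$ in degree $1$, and its shifted cone is the complex given by $\binom PL$. The last assertion is (4). ∎

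*Proof of Theorem A.* By (1), we have $C(T,B)\otimes S=C_M\oplus C_A$, and $d$ identifies $B/T^+$ with $A$. So (3) becomes
$$C_T\longrightarrow C_M\oplus C_A\xrightarrow{(d\circ\mathrm{res}_p,\ \mathrm{res}_p)}H[-1]\xrightarrow{+1}.\tag{5}$$
The outer terms have presentations. By the fibre criterion, so do the middle term and its summands. Let $P$ and $Q$ present $C_M$ and $C_A$. Both have index $1$, and we may take $z_M=z_P$ and $z_A=z_Q$.

Fix a basis of $H$. By Lemma 2, $C_T$ is presented by the square matrix
$$D=\begin{pmatrix}P&0\\0&Q\\u_1&w_1\\u_2&w_2\end{pmatrix},$$
where $u_1,u_2$ give the coordinates of $d\circ\mathrm{res}_p$ on $\ker P$, and $w_1,w_2$ give those of $\mathrm{res}_p$ on $\ker Q$.

Write each of the last two rows as $(u_i,0)+(0,w_i)$ and expand $\det D$ into four terms. If both rows lie in the same block of columns, that block supports more rows than it has columns, so the term vanishes. The other two terms become block diagonal after row permutations of opposite signs. By (4),
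$$\det D=\pm\big(u_1(z_P)\,w_2(z_Q)-u_2(z_P)\,w_1(z_Q)\big).\qquad∎$$

## 5. Proof of Theorem B

By Lemma 1, $\mathrm{Col}$ is a map between free $\Lambda$-modules of rank one. Its cokernel is pseudo-null, so it is an isomorphism.

**Step 1: $\mathrm{res}_p\mathrm{BK}$ lies in $H^1(G_p,V^+)$.** By (Sign), $\mathcal L\bmod(\gamma-1)$ lies in infinitely many height-one primes of the domain $R_{\mathbf f}$, so it is zero. Since $\mathrm{Col}$ is an isomorphism, the image of $\mathbf z$ in $H^1(G_p,\mathbb V^-)$ is divisible by $\gamma-1$. Hence $\mathrm{BK}$ maps to zero in $H^1(G_p,V^-)$.

**Step 2: $\delta(C_A)=S\cdot\mathrm{BK}$.** Put $\mathbf C=C(\mathbb V,\mathbb V)$ and $\mathbf C^+=C(\mathbb V,\mathbb V^+)$. By (2), $H^1(\mathbf C)$ is the group of classes unramified outside $p$, so it contains $\mathbf z$.

By its definition and Lemma 1, $H^2(\mathbf C^+)$ is an extension of
$$\ker\Big(H^2(G_\Sigma,\mathbb V)\to\bigoplus_{v\in\Sigma}H^2(G_v,\mathbb V)\Big)$$
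by
$$\operatorname{coker}\Big(H^1(G_\Sigma,\mathbb V)\to H^1(G_p,\mathbb V^-)\oplus\bigoplus_{v\in\Sigma\setminus\{p\}}H^1(G_v,\mathbb V)/H^1_{\rm ur}\Big).$$
The Poitou–Tate sequence exhibits $\mathcal X$ as an extension of the same two modules. So $H^2(\mathbf C^+)$ is torsion, with characteristic ideal $(\mathcal L)$.

The cyclotomic extension is unramified at $v\ne p$, so $\mathbb V^{I_v}=V^{I_v}[[\Gamma]]$. The sequence $0\to\mathbb V\xrightarrow{\gamma-1}\mathbb V\to V\to0$ therefore stays exact on $I_v$-invariants. This gives $\mathbf C\otimes^{\mathbb L}_\Lambda R_{\mathbf f}\simeq C(V,V)$. By flatness of $S$ over $R_{\mathbf f}$,
$$\mathbf C\otimes^{\mathbb L}_\Lambda S\simeq C_A.$$

Let $\Lambda'$ be the localisation of $\Lambda$ at the preimage of the maximal ideal of $S$. (If $S=R$, then $\Lambda'=\Lambda$.) This ring is regular, so $\mathbf C\otimes\Lambda'$ is perfect. After a field extension, its closed fibre is that of $C_A$. By the fibre criterion it has a presentation $\mathbf Q$ of index $1$, and the image $Q$ of $\mathbf Q$ over $S$ presents $C_A$.

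Apply Lemma 2 to the triangle (3) for $\mathbb V^+\subset\mathbb V$. It shows that $\mathbf C^+\otimes\Lambda'$ is presented by a square matrix $\binom{\mathbf Q}{\ell}$, where $\ell$ induces $\mathrm{Col}$. Over a normal domain, the determinant of a square matrix with torsion cokernel generates the characteristic ideal of that cokernel. Hence, for a unit $u\in\Lambda'$,
$$\ell(z_{\mathbf Q})=\det\begin{pmatrix}\mathbf Q\\ \ell\end{pmatrix}=u\mathcal L=\ell(u\mathbf z)\ne0.$$
Both $z_{\mathbf Q}$ and $\mathbf z$ lie in $\ker\mathbf Q$. So $z_{\mathbf Q}-u\mathbf z$ is killed by a square matrix with nonzero determinant, and $z_{\mathbf Q}=u\mathbf z$.

Minors commute with ring homomorphisms. Therefore $z_Q$ is a unit multiple of $\mathrm{BK}$, whether or not $\mathrm{BK}$ is zero.

**Step 3: conclusion.** Take coordinates $(e,l)$ on $H$, where $e$ is $\mathrm{Exp}^*$ on the quotient $H^1(G_p,A^-)\otimes S$, and $l$ extends $\mathrm{Log}$ from the summand $H^1(G_p,A^+)\otimes S$. By Step 2 we may take $z_A=\mathrm{BK}$ in Theorem A. By Step 1, $e(\mathrm{res}_p\mathrm{BK})=0$. So $\delta(C_T)$ is generated by
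$$\det\begin{pmatrix}\mathrm{Exp}^*(z_M)&0\\ *&\mathrm{Log}(\mathrm{res}_p\mathrm{BK})\end{pmatrix}=\mathrm{Exp}^*(z_M)\cdot\mathrm{Log}(\mathrm{res}_p\mathrm{BK}).$$
This is $(\star)$. ∎

**The other identities of [BS, Theorem 6.7].** Take $S=R$ and put $B'=d^{-1}(A^+)$. The conditions $\Delta_+$ on $T$ and $\mathrm{tr}^*\Delta_{\rm bal}$ on $M$ are given by $B'$ and $M\cap B'$. Since $B/B'\cong A^-$, Lemma 2 gives $C(T,B')$ a presentation of index $1$. Since $B'/T^+\cong A^+$ and $M^+/(M\cap B')\cong A^-$, it also gives
$$\mathrm{Log}\,\delta(C(T,B'))=\delta(C_T),\qquad \mathrm{Exp}^*\delta(C_M)=\delta(C(M,M\cap B')).$$
By Step 2, $\mathrm{BK}$ may be replaced in $(\star)$ by $\delta(C(V,V))$. Finally, if $\delta(C_T)\neq0$, then both factors in $(\star)$ are nonzero.

## 6. Existence of presentations

The factorisation is now proved. This section shows, independently of [BS], when its terms are defined.

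**Proposition C.** *Assume (Irr+). If $H^1(I_v,T)\otimes S$ has projective dimension at most $1$ for every $v\in\Sigma\setminus\{p\}$, then $C_T$ has a presentation. In particular, this holds under (Tam), and it holds whenever $S$ is a discrete valuation ring.*

*Proof.* We first show that $H^0(G_\Sigma,\bar T)=0$. The summand $\bar A$ is irreducible of dimension two, so it has no invariants. A nonzero invariant of $\bar M$ would give an embedding $\bar A^*\hookrightarrow\mathrm{End}^0(\bar W)$. Comparing determinants, its cokernel would be the mod $p$ cyclotomic character. Since $\mathrm{End}^0(\bar W)$ is self-dual, it would then contain a nonzero $G_{\mathbb Q(\mu_p)}$-invariant. This contradicts (Irr+) and Schur's lemma, as $p$ is odd.

Hence $R\Gamma(G_\Sigma,T)$ has a finite free model in degrees $[1,2]$. The complex $R\Gamma(G_p,T/T^+)$ has one in degrees $[0,2]$. By (2) and the hypothesis, so does each $K_v(T)\otimes S$. Therefore $C_T$ has a finite free model in degrees $[1,3]$, and it suffices to show that $H^3(C_T)=0$.

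This group is a quotient of
$$\operatorname{coker}\Big(H^2(G_\Sigma,T)\to\bigoplus_{v\in\Sigma}H^2(G_v,T)\Big)\otimes S.$$
By Poitou–Tate duality, the cokernel reduces modulo the maximal ideal of $R$ to the dual of $H^0(G_\Sigma,\bar T^*(1))$. This is zero because $\bar T^*(1)\cong\bar T$. Nakayama's lemma finishes the proof. ∎

When $R$ is regular, we can therefore bypass Tamagawa factors entirely. With $S=R$, define
$$\delta(C_T)=\operatorname{char}H^2(C_T),\qquad \delta(C_M)=\operatorname{char}\big(H^2(C_M)\big)\cdot H^1(C_M)^{**},\tag{6}$$
where a non-torsion module has characteristic ideal $0$. The linear form $\mathrm{Exp}^*$ extends uniquely to the double dual.

**Corollary D.** *Assume (NA), (Sign), (Irr+) and (Iw), and that $R$ is regular. Then (6) agrees with the earlier definition whenever presentations exist over $R$. With definition (6), $(\star)$ holds without any hypothesis at the primes $v\ne p$.*

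*Proof.* By Proposition C and Theorem A, both complexes have presentations at each height-one prime. Smith normal form shows that (6) localises there to the modules $\delta$ of §1.

The modules in (6) are zero or free of rank one, because $R$ is factorial. Such modules are determined by their localisations at height-one primes, which proves the first assertion. Both sides of $(\star)$ are principal ideals, and Theorem B shows that they agree at every height-one prime. Hence they are equal. ∎

## References

References other than [BS] are cited from memory.

* [BS] K. Büyükboduk, R. Sakamoto, *On the Artin formalism for triple product $p$-adic $L$-functions*, arXiv, January 2025.
* [BuS] D. Burns, T. Sano, *On the theory of higher rank Euler, Kolyvagin and Stark systems*, IMRN (2021).
* [D] S. Dasgupta, *Factorization of $p$-adic Rankin $L$-series*, Invent. Math. 205 (2016).
* [FK] T. Fukaya, K. Kato, *A formulation of conjectures on $p$-adic zeta functions in noncommutative Iwasawa theory*, Proc. St. Petersburg Math. Soc. XII (2006).
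* [Ka] K. Kato, *$p$-adic Hodge theory and values of zeta functions of modular forms*, Astérisque 295 (2004).
* [KLZ] G. Kings, D. Loeffler, S. Zerbes, *Rankin–Eisenstein classes and explicit reciprocity laws*, Camb. J. Math. 5 (2017).
* [Kt] T. Kataoka, *Stark systems and equivariant main conjectures*, Osaka J. Math. 59 (2022).
* [N] J. Nekovář, *Selmer complexes*, Astérisque 310 (2006).
* [NSW] J. Neukirch, A. Schmidt, K. Wingberg, *Cohomology of number fields*, 2nd ed., Springer, 2008.
* [O1] T. Ochiai, *A generalization of the Coleman map for Hida deformations*, Amer. J. Math. 125 (2003).
* [O2] T. Ochiai, *Euler system for Galois deformations*, Ann. Inst. Fourier 55 (2005).
* [O3] T. Ochiai, *On the two-variable Iwasawa main conjecture*, Compos. Math. 142 (2006).
* [P] B. Palvannan, *On Selmer groups and factoring $p$-adic $L$-functions*, IMRN (2018).
* [SU] C. Skinner, E. Urban, *The Iwasawa main conjectures for $\mathrm{GL}_2$*, Invent. Math. 195 (2014).
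* [W] X. Wan, *The Iwasawa main conjecture for Hilbert modular forms*, Forum Math. Sigma 3 (2015).
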